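\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bJ}{\mathbf{J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Optimal growth of Fourier--Lebesgue norms]{The optimal growth rate of Fourier--Lebesgue norms for mKdV}
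\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Fourier--Lebesgue norms of a Schwartz solution to the focusing modified Korteweg--de Vries equation on the line can grow. For $2<p<\infty$ and $s\in\R$, every such solution satisfies $\|u(t)\|_{\FL^p_s}\lesssim\jb t^{\frac13(1-\frac2p)}$. We construct one real-valued Schwartz solution that attains this rate along a sequence of times, up to a power of $\log t$, for all such $p$ and $s$ at once. The same results hold for the focusing cubic Schr\"odinger equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing modified Korteweg--de Vries equation
\begin{equation}\tag{mKdV}\label{mkdv}
\partial_t u+\partial_x^3u=-6|u|^2\partial_xu
\end{equation}
and the focusing cubic Schr\"odinger equation
\begin{equation}\tag{NLS}\label{nls}
i\partial_t u+\partial_x^2u=-2|u|^2u,
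\end{equation}
both on the real line. Solutions may be complex-valued, but the solution to \eqref{mkdv} that we construct is real.

The conservation laws of these integrable equations keep the $H^s$ norms of a solution bounded for all $s>-\frac12$; see \cite{KVZ,KT,Lax}. Haque, Killip, Vi\c{s}an, and Zhang \cite{HKVZ} discovered that they do not control the Fourier--Lebesgue norms
\[
\|f\|_{\FL^p_s}:=\bigl\|\jb\xi^s\widehat f(\xi)\bigr\|_{L^p(\R)},\qquad \widehat f(\xi):=\tfrac1{\sqrt{2\pi}}\int_\R e^{-ix\xi}f(x)\,dx .
\]
For each finite $p\neq2$, they found a sequence of Schwartz solutions to \eqref{mkdv} whose norms tend to zero at time zero and to infinity at some later times. Each member of their sequence is a finite multisoliton, whose own norm is bounded in time. This leaves two questions. Can the norm of a single solution be unbounded? If so, how fast can it grow? We answer both.

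\begin{theorem}\label{T:main}
Let $\gamma(p):=\frac13\bigl(1-\frac2p\bigr)$. The following hold for both \eqref{mkdv} and \eqref{nls}.

\textup{(i)} For $2<p<\infty$ and $s\in\R$, every Schwartz solution $u$ satisfies
\begin{equation}\label{E:upper}
\|u(t)\|_{\FL^p_s}\lesssim_{p,s,u(0)}\jb t^{\gamma(p)}\qquad\text{for all }t\in\R.
\end{equation}

\textup{(ii)} There are a Schwartz solution $u$, real-valued in the case of \eqref{mkdv}, and times $t_n\to\infty$ such that
\begin{equation}\label{E:lower}
\|u(t_n)\|_{\FL^p_s}\gtrsim_{p,s}\frac{t_n^{\gamma(p)}}{(\log t_n)^{6}}\qquad\text{for all $2<p\leq\infty$ and $s\in\R$.}
\end{equation}
\end{theorem}

When $p\leq2$, the $\FL^p_s$ norm is dominated by a Sobolev norm and so remains bounded along Schwartz solutions. Thus Theorem~\ref{T:main} identifies the optimal growth exponent for Schwartz solutions for every finite $p$ and every $s$.

Part (i) follows from a pointwise estimate that needs no smoothness. For rough data, we use the global flow of Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV}, which extends the Schwartz flow continuously to $H^\sigma(\R)$ for every $\sigma>-\frac12$.

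\begin{theorem}\label{T:point}
Let $u$ be the solution with initial data $u_0\in L^1(\R)\cap L^2(\R)$. For each $t\in\R$ and almost every $\xi$,
\[
|\widehat u(t,\xi)|\leq C\jb t^{\frac13}\jb\xi^{\frac13}\quad\text{for \eqref{mkdv}}\qtq{and}|\widehat u(t,\xi)|\leq C\jb t^{\frac13}\quad\text{for \eqref{nls},}
\]
where $C$ depends only on upper bounds for $\|u_0\|_{L^1}$ and $\|u_0\|_{L^2}$.
\end{theorem}

By \eqref{E:lower} with $p=\infty$, the power of $t$ is optimal here too. In the Fourier--Lebesgue spaces themselves, growth is the typical behavior:

\begin{corollary}\label{C:generic}
Fix $2<p<\infty$ and $s\geq0$. For a dense $G_\delta$ set of initial data in $\FL^p_s(\R)$, the solution satisfies
\[
\limsup_{t\to\infty}\ t^{-\gamma(p)}(\log t)^7\,\|u(t)\|_{\FL^p_s}=\infty .
\]
For \eqref{mkdv}, this also holds in the subspace of real-valued data.
\end{corollary}

We do not close the logarithmic gap between \eqref{E:upper} and \eqref{E:lower}. Nor do we prove \eqref{E:upper} for data that lie only in $\FL^p_s$, since our upper bound uses their integrability.

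Interest in these norms comes from the work of Gr\"unrock and Vega \cite{G,GV}, who proved that \eqref{mkdv} is locally well-posed in $\FL^p_s$ for $2\leq p<\infty$ and $s\geq\frac1{2p}$. The closely related modulation norms were then shown to be bounded uniformly in time \cite{HKVZ:mod,OW}. According to \cite{HKVZ}, Zihua Guo asked whether the Fourier--Lebesgue norms obey similar bounds, and that paper showed that they do not. The elementary estimate $\|xu(t)\|_{L^2}\lesssim\jb t$ gives \eqref{E:upper} with the larger exponent $\frac12(1-\frac2p)$.

For generic localized data, the long-time behavior consists of finitely many solitons or breathers together with radiation \cite{BJM,CL}. Our solution is not generic in this sense. Its eigenvalues accumulate at real zeros of the scattering coefficient $a$; Zhou \cite{Zhou89} showed that such spectra can occur for Schwartz data. The height $t^{-1/3}$ and length $t^{2/3}$ in our construction are also those of the rogue waves of infinite order \cite{BLM,BM}, which decay only algebraically in $x$. Other growth results for integrable models include the logarithmic growth of an $\FL^\infty$ norm for certain singular Schr\"odinger maps \cite{BV} and the generic growth of Sobolev norms for the cubic Szeg\H{o} equation \cite{GG}. The Baire category argument behind Corollary~\ref{C:generic} is of the type used in \cite{GG,Hani}.

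The exponent $\gamma(p)$ can be read off from the following picture. A soliton of height $\delta$ has width $\delta^{-1}$ and mass about $\delta$, and its Fourier transform has size one on an interval of length $\delta$. A solution of bounded mass can contain $K\simeq\delta^{-1}$ of them. If their frequencies lie within $\delta$ of a nonzero frequency, then their speeds are spread over an interval of length about $\delta$. They need a stretch of length $K^2$ in order to separate, and this takes a time $t\simeq K^3$. Suppose that at this moment they are equally spaced and in phase. Then $|\widehat u|\simeq K$ on a set of measure $K^{-2}$, so the norm is about $K^{1-2/p}\simeq t^{\gamma(p)}$. For real solutions to \eqref{mkdv}, the solitons are paired into breathers. Soliton fission is also the mechanism in \cite{HKVZ}, where the resulting sum is estimated by averaging in time. Here we make the sum fully coherent.

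There are two obstacles to realizing this picture. First, the wide solitons must emerge from data that are bounded in Schwartz space. We achieve this by adding them to a background whose coefficient $a$ vanishes to infinite order at their limiting frequency. Second, such a background carries radiation of unbounded spectral density that travels with the solitons and shifts their positions and phases. We need not compute this radiation. An averaging argument shows that it acts on most of the solitons through a scalar factor, and Brouwer's theorem lets us choose the eigenvalues so as to cancel that factor. The conjugations by an outer function and by partial Blaschke products are borrowed from the nonlinear steepest descent method \cite{DKKZ,DZ}.

For the upper bound, we pass to the unit vector field associated with $u$ by the Hasimoto transform \cite{FM,Has,ZT} and compare it in $L^2$ with a mollification of its initial value. This comparison is in the spirit of the stability estimates of Jerrard and Smets \cite{JS}.

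Section~\ref{S:2} collects classical facts about the Lax pair. In Section~\ref{S:3} we construct the background, and in Section~\ref{S:4} we analyze the train of solitons. The results stated above are proved in Section~\ref{S:5}.

\section{The Lax pair and the addition of solitons}\label{S:2}

The purpose of this section is to fix notation and state the facts from scattering theory that we use; see \cite{FT,ZS}. For a Schwartz function $q$, set
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-\overline q&0\end{pmatrix},\qquad U=-iz\sigma_3+Q .
\]
Each of our equations for $q$ is equivalent to $U_t-V_x+[U,V]=0$, where
\begin{equation}\label{V}
\begin{aligned}
V_{\mathrm{NLS}}&=-2iz^2\sigma_3+2zQ+i\sigma_3(Q_x-Q^2),\\
V_{\mathrm{mKdV}}&=2zV_{\mathrm{NLS}}-Q_{xx}+2Q^3+[Q_x,Q].
\end{aligned}
\end{equation}
We write $\omega(z)=2z^2$ for \eqref{nls} and $\omega(z)=4z^3$ for \eqref{mkdv}, and put
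\[
\theta(t,x,z):=xz+t\omega(z).
\]

For $z=\lambda+i\eta$ with $\eta\geq0$, the Jost functions $f,g\in\C^2$ solve
\begin{equation}\label{fg}
f_1'=qf_2,\quad f_2'=2izf_2-\overline qf_1,\qquad g_1'=-2izg_1+qg_2,\quad g_2'=-\overline qg_1,
\end{equation}
with $f\to e_1$ as $x\to-\infty$ and $g\to e_2$ as $x\to+\infty$. Equivalently, $e^{-izx}f$ and $e^{izx}g$ solve $\psi'=U\psi$. The Jost matrix $F:=(f,g)$ is analytic in the upper half-plane $\C_+$, continuous on its closure, and tends to $I$ as $z\to\infty$. Its determinant $a(z)$ is independent of $x$ and is conserved by both flows. Moreover,
\begin{equation}\label{kernel}
f(x,z)=e_1+\int_0^\infty k(x,s)e^{2izs}\,ds,
\end{equation}
where $k(x,\cdot)$ is Schwartz on $[0,\infty)$ and $k_2(x,0)=-\overline{q(x)}$. If $q$ is real, then $F(x,-\overline z)=\overline{F(x,z)}$.

From \eqref{fg} we obtain
\begin{equation}\label{mono}
\partial_x\log|f|=-2\eta\frac{|f_2|^2}{|f|^2}\qtq{and}\partial_x\log|g|=2\eta\frac{|g_1|^2}{|g|^2}.
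\end{equation}
Hence $|f|,|g|\leq1$. If $\eta>0$, then $f\to(a,0)$ as $x\to+\infty$ and $g\to(0,a)$ as $x\to-\infty$. Thus, when $a(z)\ne0$,
\begin{equation}\label{budget}
2\eta\int_\R\frac{|f_2|^2}{|f|^2}\,dx=2\eta\int_\R\frac{|g_1|^2}{|g|^2}\,dx=\log\frac1{|a(z)|}.
\end{equation}
Using $|f|,|g|\leq1$ in the integral form of \eqref{fg} gives
\begin{equation}\label{large z}
|f_2|+|g_1|\lesssim\eta^{-\frac12}\|q\|_{L^2}\qtq{and}|f_1-1|+|g_2-1|+|a-1|\lesssim\eta^{-1}\|q\|_{L^2}^2 .
\end{equation}
The functions $\log(1/|a|)$ and $\Re(1-f_1)$ are nonnegative and superharmonic, so they dominate the Poisson integrals of their restrictions to horizontal lines. We evaluate at $z=iy$, send $y\to\infty$, and use $|1-f_1|^2\leq2\Re(1-f_1)$ to find
\begin{equation}\label{trace}
\int_\R\log\frac1{|a(\lambda+i\eta)|}\,d\lambda+\int_\R|1-f_1(x,\lambda)|^2\,d\lambda\lesssim\|q\|_{L^2}^2 .
\end{equation}

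Solitons are added by the Darboux transformation; see \cite{FT,MS}. We need only the case in which all norming constants equal one at time zero. For $\zeta\in\C_+$, let
\[
b_\zeta(z):=\frac{z-\zeta}{z-\overline\zeta}\qtq{and}\Gamma_\zeta(t,x):=e^{2i\theta(t,x,\zeta)} .
\]

\begin{lemma}[Darboux transformation]\label{L:Darboux}
Let $q$ be a Schwartz solution and suppose $a(\zeta)\neq0$. Let $P(t,x)$ be the orthogonal projection onto $f(\zeta)-\Gamma_\zeta g(\zeta)$. Then
\begin{equation}\label{Darboux}
q+4(\Im\zeta)P_{12}\qquad\text{is a Schwartz solution with Jost matrix}\qquad\bigl[I+(b_\zeta-1)P\bigr]F .
\end{equation}
Iterating this over a finite set $Z\subset\C_+$ on which $a\neq0$ yields a solution $q_Z$ that does not depend on the order of the steps. Its Jost matrix is $F_Z=D_ZF$, where $\|D_Z\|\leq1$ on $\C_+$ and $\det D_Z=\prod_{\zeta\in Z}b_\zeta$. Moreover,
\begin{equation}\label{norming}
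f_Z(\zeta)=\Gamma_\zeta\,g_Z(\zeta)\quad\text{for }\zeta\in Z\qtq{and}\|q_Z\|_{L^2}^2=\|q\|_{L^2}^2+4\mu(Z),
\end{equation}
where $\mu(Z):=\sum_{\zeta\in Z}\Im\zeta$. If $q$ is a real solution to \eqref{mkdv} and $Z$ is invariant under $\zeta\mapsto-\overline\zeta$, then $q_Z$ is real.
\end{lemma}

Since $|P_{12}|\leq\frac12$, each step changes the solution by at most $2\Im\zeta$ in $L^\infty$.

We use the inverse scattering transform once, in the following form \cite{BC,Zhou98}. For $\lambda\in\R$, put $b(\lambda):=\lim_{x\to+\infty}e^{-2i\lambda x}f_2(x,\lambda)$.

\begin{lemma}\label{L:IST}
For every $m\in\Sch(\R)$ there is a unique $q\in\Sch(\R)$ such that $a$ has no zeros in $\overline{\C_+}$ and $b/a=m$ on $\R$.
\end{lemma}

\section{A bounded family of Schwartz solutions}\label{S:3}

In this section we construct a background to which arbitrarily wide solitons can be added without leaving a bounded subset of Schwartz space.

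Given $\mu_0>0$, we call a finite set $Z\subset\C_+$ \emph{admissible} if $\mu(Z)<\mu_0$ and each $\zeta\in Z$ satisfies
\begin{equation}\label{adm}
|\Re\zeta|<1\qtq{and}\min\{|\zeta-1|,|\zeta+1|\}\leq3\Im\zeta .
\end{equation}
For \eqref{mkdv}, we also require $Z$ to be invariant under $\zeta\mapsto-\overline\zeta$.

\begin{proposition}\label{P:seed}
There are $\mu_0\in(0,1)$ and a Schwartz solution $v$ with real initial data such that the following hold.

\textup{(i)} The coefficient $a$ of $v$ satisfies $\log\frac1{|a(z)|}\lesssim\log^2\bigl(2+\frac1{\Im z}\bigr)$ on $\C_+$.

\textup{(ii)} The functions $v_Z(0)$, with $Z$ admissible, form a bounded subset of $\Sch(\R)$.

\textup{(iii)} If $Z\subset Z'$ are admissible, then $\|v_{Z'}(0)-v_Z(0)\|_{L^2}^2\lesssim\mu(Z'\setminus Z)$.
\end{proposition}

\begin{proof}
Using principal branches, define
\[
h(z):=e^{-\sqrt{1-iz}}\sum_\pm\log^2\Bigl(1+\frac i{z\pm1}\Bigr)\qtq{and}\Theta:=e^{-\varepsilon h}.
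\]
The function $h$ is analytic in $\C_+$, is bounded away from $\pm1$, and obeys $h(-\overline z)=\overline{h(z)}$. The prefactor has positive real part at $z=\pm1$. Thus $\Re h\simeq\log^2|z\mp1|$ near $\pm1$, where the derivatives of $h$ grow at most polynomially. It follows that $\Theta|_\R$ is smooth and vanishes to infinite order at $\pm1$. Also, $1-\Theta\in\Sch(\R)$. As $\Re h$ is bounded below, we may fix $\varepsilon>0$ so that $|\Theta|\leq\frac32$ on $\C_+$.

Apply Lemma~\ref{L:IST} with $m=1-\Theta$. Call the resulting potential $q$ and its coefficient $A$; thus $|A|\simeq1$ on $\overline{\C_+}$. The potential $\overline q$ corresponds to $\overline{m(-\lambda)}=m(\lambda)$, so $q$ is real. For real $\lambda$, comparing solutions of \eqref{fg} as $x\to+\infty$ gives
\[
(\overline g_2,-\overline g_1)=A^{-1}f-m\,e^{2i\lambda x}g .
\]
When $x\geq0$, the right-hand side extends to a bounded analytic function on $\C_+$. The left-hand side does so on the lower half-plane. By Liouville's theorem, $g\equiv e_2$ for $x\geq0$. Hence $q$ vanishes on $[0,\infty)$ and $f(0,z)=A(z)\,(1,m(z))$.

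Let $v$ be the solution with initial data $q(x)+q(-x)$. In the rest of the proof, $t=0$.

Let $\sigma_1$ be the matrix that swaps the two coordinates. For any potential that satisfies $w(-x)=\overline{w(x)}$, the system \eqref{fg} shows that $g(x,z)=\sigma_1f(-x,z)$. For $v$, this yields
\[
f(0,z)=A\,(1,1-\Theta),\qquad g(0,z)=A\,(1-\Theta,1),\qquad a=A^2\Theta(2-\Theta),
\]
which proves (i).

For a potential with this symmetry, the projection in Lemma~\ref{L:Darboux} satisfies $P(-x)=\sigma_1P(x)\sigma_1$, and $P(0)$ projects onto $(1,-1)$. By induction, $v_Z(-x)=\overline{v_Z(x)}$ and
\begin{equation}\label{fZ}
f_Z(0,z)=A\,(1+E,\ 1-\Theta-E),\qtq{where}E:=\tfrac12(B-1)\Theta,\quad B:=\prod_{\zeta\in Z}b_\zeta .
\end{equation}

For real $\lambda$, let $\rho:=\min|\lambda\pm1|$. By \eqref{adm}, $|\lambda-\zeta|\geq\rho/4$ for every $\zeta\in Z$. Hence $|B-1|\lesssim\mu_0\rho^{-1}$, and the $n$th derivative of $B'/B=2i\sum\Im\zeta\,|\lambda-\zeta|^{-2}$ is $O_n(\mu_0\rho^{-n-2})$. As $\Theta$ vanishes to infinite order where $\rho=0$, we conclude that
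\[
|\partial_\lambda^nE(\lambda)|\lesssim_n\mu_0\jb\lambda^{-n-1}\qquad\text{for all }n\geq0,
\]
uniformly in $Z$. We fix $\mu_0$ so small that $|E|\leq\frac12$ on $\R$, and hence on $\C_+$. By \eqref{kernel}, $|\partial_\lambda^n(A-1)|\lesssim_n\jb\lambda^{-n-1}$. Therefore
\[
\varrho(\lambda):=\frac{\overline{f_{Z,2}(0,\lambda)}}{f_{Z,1}(0,\lambda)}=:\int_\R\mathsf R(s)e^{2i\lambda s}\,ds
\]
satisfies $|\partial_\lambda^n\varrho|\lesssim_n\jb\lambda^{-n-1}$. So $\mathsf R$ is continuous away from the origin and $|\mathsf R(s)|\lesssim_n|s|^{-n}$ for every $n\geq1$, uniformly in $Z$.

We now derive the Marchenko equation on the left half-line, writing $f$ and $k$ for the objects attached to $v_Z$. Let $\phi$ solve the $g$-system in \eqref{fg} with $\phi(0,z)=(0,1/f_1(0,z))$. As in \eqref{mono}, $|\phi|$ is nondecreasing in $x$. Thus $\phi(x,\cdot)$ is bounded and analytic on $\C_+$ when $x<0$. For real $\lambda$,
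\[
\phi=(-\overline f_2,\overline f_1)+\varrho\,e^{-2i\lambda x}f,
\]
because both sides solve the same system and agree at $x=0$. The first component lies in the Hardy space $H^2(\C_+)$, so its negative frequencies vanish. By \eqref{kernel}, this says that
\[
\overline{k_2(x,s)}=\mathsf R(x-s)+\int_0^\infty\mathsf R(x-s-s')\,k_1(x,s')\,ds'\qquad\text{for }s>0 .
\]
By \eqref{trace} and \eqref{norming}, $\|k_1(x,\cdot)\|_{L^2}\lesssim1$. Sending $s\to0$, we obtain $|v_Z(x)|\lesssim_n|x|^{-n}$ for $x\leq-1$. By symmetry, the same holds for $x\geq1$.

The coefficients in the expansion of $\log a$ at infinity are the polynomial conserved quantities. Multiplying $a$ by $B$ changes each of them by $O(\mu_0)$. These quantities control the $H^n$ norms through the Gagliardo--Nirenberg inequality \cite{Lax}. Hence $\|v_Z\|_{H^n}\lesssim_n1$, and (ii) follows by interpolation. Finally, (iii) follows from the $L^1$ bound in (ii) and $\|v_{Z'}-v_Z\|_{L^\infty}\leq2\mu(Z'\setminus Z)$.
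\end{proof}

\section{Asymptotics of the soliton train}\label{S:4}

Our goal in this section is to choose $K$ further eigenvalues so that, at a time close to $K^3$, the corresponding solitons are equally spaced and in phase. For a large integer $K$, we set
\begin{equation}\label{param}
\ell:=\log K,\qquad\delta:=\frac1{K\ell},\qquad L:=\frac{\ell^{13}}\delta,\qquad t:=\frac{KL}{\omega''(1)\delta}=\frac{K^3\ell^{15}}{\omega''(1)} .
\end{equation}
The solitons will be centered at the points
\[
x_j:=jL-\omega'(1)t,\qquad K<j\leq2K,
\]
and we write $I_j:=[x_j-\delta^{-1},x_j+\delta^{-1}]$. Fix a nonzero $\varphi\in C_c^\infty((-\frac14,\frac14))$ with $0\leq\varphi\leq1$, and define
\begin{equation}\label{Phi}
\Phi_K(x):=e^{-2ix}\sum_{K<j\leq2K}\varphi\bigl(\delta(x-x_j)\bigr).
\end{equation}

\begin{proposition}\label{P:train}
There is $c>0$ with the following property. If $Z_0$ is admissible and $K$ is sufficiently large, then there is an admissible set $Z\supset Z_0$ such that $\mu(Z\setminus Z_0)\leq3/\ell$ and
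\begin{equation}\label{E:train}
\Re\int_\R v_Z(t,x)\overline{\Phi_K(x)}\,dx\geq cK .
\end{equation}
\end{proposition}

Throughout this section, all solutions are evaluated at the time $t$ in \eqref{param}. How large $K$ must be depends on $Z_0$, but the implicit constants do not.

We begin with the background $v$, whose Jost functions we denote by $f$ and $g$. We work in the half-plane
\[
\Pi:=\{\Im z>\eta_0\},\qtq{where}\eta_0:=\frac\delta{K\ell^3}.
\]
On its boundary, define
\[
\nu(\lambda):=\log\frac1{|a(\lambda+i\eta_0)|}\qtq{and}d(x,\lambda):=\log\frac{|f||g|}{|a|}(x,\lambda+i\eta_0).
\]
Thus $0\leq d\leq\nu$, and $d$ measures how far $f$ and $g$ are from being orthogonal. By Proposition~\ref{P:seed}(i) and \eqref{trace},
\begin{equation}\label{nu}
\nu\lesssim\ell^2,\qquad\int_\R\nu\,d\lambda\lesssim1,\qtq{and so}\int_\R\frac{\nu(\lambda)\,d\lambda}{\delta+|\lambda-1|}\lesssim\ell^3 .
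\end{equation}

Let $\alpha_-$ be the outer function on $\Pi$ with boundary modulus $|f|$:
\begin{equation}\label{alpha}
\log\alpha_-(x,z):=\frac1{\pi i}\int_\R\frac{\log|f(x,\lambda+i\eta_0)|}{\lambda+i\eta_0-z}\,d\lambda .
\end{equation}
Define $\alpha_+$ in the same way using $g$. Since $\log|a|$ is bounded and harmonic on $\Pi$, the function $\log|\alpha_-\alpha_+/a|$ is the Poisson integral of $d(x,\cdot)$.

We call an index $j$ \emph{good} if
\begin{equation}\label{good}
\int_\R\frac{\sup_{x\in I_j}d(x,\lambda)}{\delta+|\lambda-1|}\,d\lambda\leq\ell^{-3}.
\end{equation}

\begin{lemma}\label{L:radiation}
All but $O(K\ell^{-2})$ of the indices are good. Moreover, $\bigl|\log|\alpha_\pm|\bigr|\lesssim\ell^2$ on $\Pi$. If $|z-1|\leq3\delta$ and $\Im z\geq\delta/2$, then
\begin{equation}\label{alpha bds}
|\log\alpha_\pm(x_j,z)|\lesssim\ell^3\qtq{and}\sup_{x\in I_j}|\log\alpha_\pm(x,z)-\log\alpha_\pm(x_j,z)|\lesssim\ell/K .
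\end{equation}
\end{lemma}

\begin{proof}
On $\partial\Pi$ we have $-\nu\leq\log|f|,\log|g|\leq0$. Together with \eqref{nu} and \eqref{alpha}, this gives the bounds on $\log|\alpha_\pm|$ and $\log\alpha_\pm$. By \eqref{mono}, the oscillations of $\log|f|$ and $\log|g|$ over $I_j$ are at most $\min\{\nu,4\eta_0/\delta\}\leq\min\{\nu,1/K\}$. Splitting the integral in \eqref{alpha} at $|\lambda-1|=K$ gives the last bound in \eqref{alpha bds}.

As $|\det(f,g)|^2+|\langle f,g\rangle|^2=|f|^2|g|^2$, we have
\[
1-e^{-2d}=\frac{|\langle f,g\rangle|^2}{|f|^2|g|^2}\leq2\Bigl(\frac{|f_2|^2}{|f|^2}+\frac{|g_1|^2}{|g|^2}\Bigr).
\]
Also, $2d\leq(1+2d)(1-e^{-2d})$ and $d\lesssim\ell^2$. Thus \eqref{mono} and \eqref{budget} give
\[
\int_\R d(x,\lambda)\,dx\lesssim\frac{\ell^2\nu(\lambda)}{\eta_0}\qtq{and}\int_\R|\partial_xd(x,\lambda)|\,dx\leq2\nu(\lambda).
\]
The intervals $I_j$ lie in non-overlapping intervals of length $L$, and $L\eta_0=\ell^{10}/K$. Consequently,
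\[
\sum_j\sup_{x\in I_j}d(x,\lambda)\leq\frac1L\int_\R d\,dx+\int_\R|\partial_xd|\,dx\lesssim K\ell^{-8}\nu(\lambda).
\]
By \eqref{nu}, the sum over $j$ of the integrals in \eqref{good} is $O(K\ell^{-5})$. The first claim follows from Markov's inequality.
\end{proof}

We turn to the choice of the eigenvalues. They will have the form
\begin{equation}\label{zj}
z_j:=1+\delta\bigl(i-\tfrac jK+w_j\bigr),\qquad K<j\leq2K,
\end{equation}
where $w$ belongs to the compact convex set
\[
\mathcal W:=\bigl\{w\in\C^K:\ |w_j|\leq\tfrac1\ell\ \text{ and }\ |w_{j+1}-w_j|\leq\tfrac1{10K}\bigr\}.
\]
In particular,
\begin{equation}\label{sep}
\Bigl|z_j-z_k-\frac{\delta(k-j)}K\Bigr|\leq\frac{\delta|k-j|}{10K}.
\end{equation}
Let $Z_j:=\{z_j\}$ for \eqref{nls} and $Z_j:=\{z_j,-\overline z_j\}$ for \eqref{mkdv}. For large $K$, the set $Z:=Z_0\cup\bigcup_jZ_j$ is admissible, has at most $3K$ points, and satisfies $\mu(Z\setminus Z_0)\leq3/\ell$.

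The solitons that we expect to find to the left and to the right of $I_j$ are those with eigenvalues in
\[
Z_j^-:=\bigcup_{K<k<j}Z_k\qtq{and}Z_j^+:=Z_0\cup\bigcup_{j<k\leq2K}Z_k,
\]
respectively. Using the Blaschke factors of $\Pi$, we define
\[
\beta_\zeta(z):=\frac{z-\zeta}{z-\overline\zeta-2i\eta_0},\qquad\Delta_j^\pm(x,z):=\alpha_\pm(x,z)\prod_{\zeta\in Z_j^\pm}\beta_\zeta(z).
\]
The position and phase of the $j$th soliton will be determined by
\[
G_j(x):=\Gamma_{z_j}(t,x)\,\frac{\Delta_j^+(x,z_j)}{\Delta_j^-(x,z_j)} .
\]

\begin{lemma}\label{L:Brouwer}
There is $w\in\mathcal W$ such that $G_j(x_j)=-e^{2ix_j}$ for every $j$.
\end{lemma}

\begin{proof}
Expand $\theta$ about $z=1$. As $x_j+t\omega'(1)=jL$ and $t\omega''(1)\delta^2=K\ell^{13}$, we find that $\theta(t,x_j,z_j)$ equals
\[
\tfrac12K\ell^{13}(i+w_j)^2+\tfrac16t\omega'''(z_j-1)^3
\]
plus a real number that does not depend on $w$. It therefore suffices to solve
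\begin{equation}\label{fixed}
w_j=\tfrac i2w_j^2+\frac{i\tau_j+\Sigma_j(w)}{2K\ell^{13}},\qquad K<j\leq2K,
\end{equation}
where the numbers $\tau_j\in[0,2\pi)$ do not depend on $w$ and
\[
\Sigma_j(w):=\tfrac i3t\omega'''(z_j-1)^3+\sum_\pm\pm\Bigl[\log\alpha_\pm(x_j,z_j)+\sum_{\zeta\in Z_j^\pm}\log\beta_\zeta(z_j)\Bigr].
\]
We claim that the logarithms can be chosen continuously on $\mathcal W$ in such a way that
\begin{equation}\label{Sigma}
|\Sigma_j|\lesssim K\qtq{and}|\Sigma_{j+1}-\Sigma_j|\lesssim\ell^3 .
\end{equation}

The cubic term is $O(\ell^{12})$ and its increments in $j$ are $O(\ell^{12}/K)$. The terms $\log\alpha_\pm$ are $O(\ell^3)$ by Lemma~\ref{L:radiation}. For $\zeta\in Z_0$, we fix a branch of $\log\beta_\zeta$ near $z=1$; these terms contribute at most $\ell$ when $K$ is large. The points $-\overline z_k$ contribute $O(K\delta)$, because $\beta_{-\overline z_k}(z_j)=1+O(\delta)$.

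It remains to consider $\beta_{z_k}(z_j)$ with $k\neq j$. Its numerator obeys \eqref{sep} and its denominator is $\delta\bigl(2i+\frac{k-j}K+O(\frac1\ell)\bigr)$. So it is never real, and we may use the principal logarithm. This logarithm is $O\bigl(1+\log\frac K{|j-k|}\bigr)$. If $k\notin\{j,j+1\}$, it changes by $O(|j-k|^{-1})$ when $j$ is replaced by $j+1$. Summing in $k$, these terms contribute $O(K)$ to $\Sigma_j$ and $O(\ell)$ to $\Sigma_{j+1}-\Sigma_j$. This proves \eqref{Sigma}.

By \eqref{Sigma}, the right-hand side of \eqref{fixed} is $O(\ell^{-2})$ and its increments in $j$ are $O(\frac1{K\ell})$. It therefore defines a continuous map of $\mathcal W$ into itself, and Brouwer's theorem provides a fixed point.
\end{proof}

From now on, $w$ is as in Lemma~\ref{L:Brouwer}. Let $u^j:=v_{Z\setminus Z_j}$ be the solution from which the $j$th soliton or breather has been omitted, and let $F^j=(f^j,g^j)$ be its Jost matrix. We show that this matrix is nearly diagonal in the gap that results.

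\begin{lemma}\label{L:gap}
If $j$ is good and $x\in I_j$, then
\[
\widetilde F:=F^j\diag(\Delta_j^-,\Delta_j^+)^{-1}\qtq{satisfies}\widetilde F(x,z_j)=I+O(1/\ell).
\]
\end{lemma}

\begin{proof}
We suppress $x$ and write $\widetilde F=(\widetilde f,\widetilde g)$. By Lemma~\ref{L:Darboux}, $|f^j|\leq|f|$ and $|g^j|\leq|g|$. Hence $|\widetilde f|,|\widetilde g|\leq1$ on $\partial\Pi$. Inside $\Pi$, these functions have at most simple poles, located on $Z_j^-$ and $Z_j^+$, respectively. By \eqref{norming},
\begin{alignat*}{3}
\Res_\zeta\widetilde f&=c_\zeta\,\widetilde g(\zeta),&\qquad c_\zeta&:=\frac{\Gamma_\zeta\,\Delta_j^+(\zeta)}{\partial_z\Delta_j^-(\zeta)},&\qquad&\text{for }\zeta\in Z_j^-,\\
\Res_\zeta\widetilde g&=c_\zeta\,\widetilde f(\zeta),&c_\zeta&:=\frac{\Delta_j^-(\zeta)}{\Gamma_\zeta\,\partial_z\Delta_j^+(\zeta)},&&\text{for }\zeta\in Z_j^+.
\end{alignat*}

We first check that these residues are tiny. For $\zeta=z_k$, we compare $c_\zeta$ with the unimodular number $G_k(x_k)$ if $k<j$, and with its reciprocal if $k>j$. Moving from $x_k$ to $x$ in $\Gamma_\zeta^{\pm1}$ gains the factor $e^{-2\Im z_k|x-x_k|}\leq e^{-\ell^{13}|j-k|}$. The functions $\alpha_\pm$ cost at most $e^{C\ell^2}$, and $1/|\beta_\zeta'(\zeta)|\leq1$. The two expressions differ by $O(|j-k|)$ further Blaschke factors, each of modulus between $c/K$ and $1$ by \eqref{sep}. Thus
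\[
|c_{z_k}|\leq e^{-\frac12\ell^{13}|j-k|}.
\]
For \eqref{mkdv}, the reality symmetry gives $|c_{-\overline z_k}|=|c_{z_k}|$.

If $\zeta\in Z_0$, then $|\Re\zeta|<1$ implies $\Im\omega(\zeta)<\omega'(1)\Im\zeta$. As $x/t=-\omega'(1)+O(\delta)$, we get $|\Gamma_\zeta|^{-1}\leq e^{-c't}$ for some $c'>0$ depending on $Z_0$. The other factors in $c_\zeta$ are at most $e^{K}$ for large $K$, while $t\geq K^3$. Altogether,
\begin{equation}\label{c small}
\sum_\zeta|c_\zeta|\leq K^{-100}.
\end{equation}

Next we remove the poles. The functions
\[
f^\circ:=\widetilde f-\sum_{\zeta\in Z_j^-}\frac{c_\zeta\,\widetilde g(\zeta)}{z-\zeta}\qtq{and}g^\circ:=\widetilde g-\sum_{\zeta\in Z_j^+}\frac{c_\zeta\,\widetilde f(\zeta)}{z-\zeta}
\]
are bounded and analytic on $\Pi$. Let $X$ be the largest of the numbers $|\widetilde g(\zeta)|$ and $|\widetilde f(\zeta)|$ that appear in these sums. The points of $Z$ are at distance at least $K^{-3}$ from each other and from $\partial\Pi$. By \eqref{c small} and the maximum principle, $|f^\circ|,|g^\circ|\leq1+K^{-97}X$ on $\Pi$. Evaluating at the points $\zeta$ then gives $X\leq1+2K^{-97}X$, so $X\leq2$.

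Consider the vertical segment
\[
z(s):=\Re z_j+is,\qquad\Im z_j\leq s\leq K^{10}.
\]
It stays at distance at least $K^{-3}$ from $Z\setminus Z_j$. So on this segment, $f^\circ$ and $g^\circ$ differ from $\widetilde f$ and $\widetilde g$ by $O(K^{-97})$. By Lemma~\ref{L:Darboux},
\[
\mathcal E(s):=\log\frac1{|\det\widetilde F(z(s))|}=\log\Bigl|\frac{\alpha_-\alpha_+}a\Bigr|(z(s))+\sum_{\zeta\in Z\setminus Z_j}\log\Bigl|\frac{z(s)-\overline\zeta}{z(s)-\overline\zeta-2i\eta_0}\Bigr| .
\]
The first term is the Poisson integral of $d$. The second is nonnegative and is $O(K\eta_0/s)$. As $j$ is good,
\begin{equation}\label{E int}
\int_{\Im z_j}^{K^{10}}\mathcal E(s)\,\frac{ds}s\lesssim\int_\R\frac{d(x,\lambda)\,d\lambda}{\delta+|\lambda-1|}+\frac{K\eta_0}\delta\lesssim\ell^{-3}.
\end{equation}

The function $\Xi:=f^\circ/(1+2K^{-97})$ maps $\Pi$ into the closed unit ball of $\C^2$. From $|\det(f^\circ,g^\circ)|\leq|f^\circ||g^\circ|$, we see that $1-|\Xi(z(s))|^2\lesssim\mathcal E(s)+K^{-97}$. Mapping $\Pi$ conformally to the disk and using Parseval's identity gives the Schwarz-type inequality
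\[
|\Xi'(z)|\leq\frac{\sqrt{1-|\Xi(z)|^2}}{2(\Im z-\eta_0)} .
\]
We integrate this along the segment and use Cauchy--Schwarz and \eqref{E int}:
\[
\bigl|\Xi(z_j)-\Xi(z(K^{10}))\bigr|\lesssim\int_{\Im z_j}^{K^{10}}\sqrt{\mathcal E(s)+K^{-97}}\,\frac{ds}s\lesssim\frac1\ell .
\]
At the top of the segment, $F^j=I+O(K^{-5})$ by \eqref{large z}, and $\Delta_j^\pm=1+O(K^{-10})$ by \eqref{nu} and $\mu(Z)<1$. Hence $\widetilde f(z_j)=e_1+O(1/\ell)$. The same argument gives $\widetilde g(z_j)=e_2+O(1/\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:train}]
Write $u:=v_Z$ and $\varphi_j(x):=\varphi(\delta(x-x_j))$. By \eqref{norming}, $\|u\|_{L^2}\lesssim1$. So by Cauchy--Schwarz and Lemma~\ref{L:radiation},
\begin{equation}\label{L1}
\sum_j\int_{I_j}|u|\,dx\lesssim K\ell^{\frac12}\qtq{and}\sum_{j\text{ not good}}\int_{I_j}|u|\,dx\lesssim K\ell^{-\frac12}.
\end{equation}

Now let $j$ be good and $x\in I_j$, and put $y:=\delta(x-x_j)$. By Lemma~\ref{L:Darboux}, $u=u^j+W_j+W_j'$. Here $W_j$ comes from adding $z_j$ to $u^j$, and $W_j'$ comes from then adding $-\overline z_j$; for \eqref{nls}, we set $W_j'=0$. We treat the three terms in turn.

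The projection that defines $W_j$ is onto the vector
\[
n:=f^j(z_j)-\Gamma_{z_j}g^j(z_j)=\Delta_j^-(z_j)\,\widetilde F(z_j)\begin{pmatrix}1\\-G_j(x)\end{pmatrix}.
\]
By Lemma~\ref{L:Brouwer}, \eqref{alpha bds}, and \eqref{zj},
\[
G_j(x)=-e^{2ix}e^{-2y-2iyj/K}\bigl(1+O(1/\ell)\bigr).
\]
Thus Lemma~\ref{L:gap} and \eqref{Darboux} give
\begin{equation}\label{Wj}
W_j=-\frac{4\delta\,\overline{G_j}}{1+|G_j|^2}+O\bigl(\tfrac\delta\ell\bigr)=2\delta\,e^{-2ix}e^{2iyj/K}\sech(2y)+O\bigl(\tfrac\delta\ell\bigr).
\end{equation}
On the support of $\varphi$ we have $|2yj/K|\leq1$. Consequently,
\[
\Re\int W_j\,e^{2ix}\varphi_j\,dx\geq c_0-O(1/\ell),\qtq{where}c_0:=2\cos(1)\int\sech(2y)\varphi(y)\,dy>0 .
\]

For \eqref{mkdv}, the solution $u^j$ is real. So the projection that defines $W_j'$ is onto
\[
\bigl[I+(b_{z_j}(-\overline z_j)-1)P\bigr]\overline n=\bigl[I+O(\delta)\bigr]\overline n,
\]
where $P$ is the projection onto $n$. Hence $W_j'=\overline{W_j}+O(\delta^2)$. By \eqref{Wj} and one integration by parts against $e^{4ix}$, we get $\int W_j'e^{2ix}\varphi_j\,dx=O(1/\ell)$.

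Lastly, Lemma~\ref{L:gap} shows that $r:=g_1^j(x,z_j)/g_2^j(x,z_j)$ is $O(1/\ell)$ on $I_j$. By \eqref{fg},
\[
e^{2ix}u^j=\partial_x(e^{2ix}r)+2i(z_j-1)e^{2ix}r-e^{2ix}\,\overline{u^j}\,r^2 .
\]
Since $|z_j-1|\leq3\delta$ and $|u^j|\leq|u|+O(\delta)$, it follows that
\[
\Bigl|\int u^je^{2ix}\varphi_j\,dx\Bigr|\lesssim\frac1\ell+\frac1{\ell^2}\int_{I_j}|u|\,dx .
\]

Summing over $j$ and using \eqref{L1}, we conclude that the left-hand side of \eqref{E:train} is at least $c_0K-O(K\ell^{-1/2})$.
\end{proof}

\section{Optimal growth of Fourier--Lebesgue norms}\label{S:5}

We can now prove the results stated in the introduction, starting with the lower bounds.

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
Starting from the empty set, we apply Proposition~\ref{P:train} repeatedly. This gives admissible sets $Z^{(1)}\subset Z^{(2)}\subset\cdots$, integers $K_n$, and corresponding times $t_n$. At each step, $K_n$ may be taken as large as we wish.

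By Proposition~\ref{P:seed}(iii),
\[
\|v_{Z^{(n+1)}}(0)-v_{Z^{(n)}}(0)\|_{L^2}^2\lesssim1/\log K_{n+1}.
\]
If the $K_n$ grow fast enough, then $v_{Z^{(n)}}(0)$ converges in $L^2$. By Proposition~\ref{P:seed}(ii), the limit is a Schwartz function; for \eqref{mkdv}, it is real. Let $u$ be the corresponding solution. The flow at the fixed time $t_n$ is continuous on $L^2$. So by choosing $K_{n+1},K_{n+2},\ldots$ sufficiently large, we may also ensure that
\begin{equation}\label{pairing}
\Re\int_\R u(t_n,x)\overline{\Phi_{K_n}(x)}\,dx\geq\tfrac12cK_n\qquad\text{for every }n .
\end{equation}

It remains to estimate the test functions. By \eqref{Phi},
\[
\bigl|\widehat{\Phi_K}(\xi-2)\bigr|=\delta^{-1}\bigl|\widehat\varphi(\xi/\delta)\bigr|\,\Bigl|\sum_{K<j\leq2K}e^{-ijL\xi}\Bigr| .
\]
The last factor is a Dirichlet kernel of period $2\pi/L\leq\delta$. The mean of its $p'$th power over a period is $O(K^{p'-1})$ if $2<p<\infty$ and is $O(\ell)$ if $p=\infty$. As $\widehat\varphi$ is Schwartz, in either case
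\[
\bigl\|\jb\xi^{-s}\widehat{\Phi_K}\bigr\|_{L^{p'}}\lesssim_{p,s}K^{\frac2p}\,\ell .
\]
By \eqref{pairing} and H\"older's inequality,
\[
\|u(t_n)\|_{\FL^p_s}\gtrsim_{p,s}K_n^{1-\frac2p}/\log K_n .
\]
This implies \eqref{E:lower}, because $K_n\simeq t_n^{1/3}(\log t_n)^{-5}$ by \eqref{param}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:generic}]
For $N\geq2$, let $\mathcal O_N$ be the set of data in $\FL^p_s$ whose solution $w$ satisfies
\begin{equation}\label{ON}
\|w(t)\|_{\FL^p_s}>Nt^{\gamma(p)}(\log t)^{-7}\qquad\text{for some }t>N .
\end{equation}
The space $\FL^p_s$ embeds in $H^\sigma$ for some $\sigma>-\frac12$, where the flow is continuous \cite{HKV}. The $\FL^p_s$ norm is lower semicontinuous under convergence in distributions. Thus $\mathcal O_N$ is open. By Baire's theorem, it suffices to show that every Schwartz function $\phi$ lies in its closure.

Let $u$ be the solution from Theorem~\ref{T:main}(ii), and let $u^\kappa$ be the rescaled solution with data $\kappa^{-1}u(0,x/\kappa)$, where $\kappa\geq1$. Then $\|u^\kappa(0)\|_{\FL^p_s}\lesssim\kappa^{-1/p}$. For each fixed $\kappa$, \eqref{E:lower} shows that $u^\kappa$ satisfies \eqref{ON}.

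Let $w^y$ be the solution with data $\phi+u^\kappa(0,\cdot-y)$. The translates $w^y(t,\cdot+y)$ are bounded in every $H^n$, and their data converge weakly to $u^\kappa(0)$ as $y\to\infty$. By local compactness and the uniqueness of smooth solutions, $w^y(t,\cdot+y)\rightharpoonup u^\kappa(t)$ for each $t$. By lower semicontinuity, $w^y(0)\in\mathcal O_N$ for large $y$. Sending $\kappa\to\infty$ completes the proof.
\end{proof}

We turn to the upper bounds, which do not use Sections~\ref{S:3} and~\ref{S:4}.

\begin{proof}[Proof of Theorem~\ref{T:point}]
As the flow is continuous on $L^2$, it suffices to treat Schwartz solutions. Implicit constants may depend on upper bounds for $\|u_0\|_{L^1}$ and $\|u_0\|_{L^2}$.

Fix $\lambda\in\R$. At $z=\lambda$, the matrices $U$ and $V$ are traceless and skew-Hermitian. So there is an $SU(2)$-valued solution of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$. Write
\[
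S:=\Psi^{-1}\sigma_3\Psi=\bs\cdot\boldsymbol\sigma,
\]
where $\boldsymbol\sigma$ is the vector of Pauli matrices and $\bs(t,x)$ is a unit vector in $\R^3$. Direct computation gives
\begin{gather*}
S_x=2\Psi^{-1}\sigma_3Q\Psi,\qquad SS_x=2\Psi^{-1}Q\Psi=i(\bs\times\bs_x)\cdot\boldsymbol\sigma,\\
S_{xx}=2\Psi^{-1}\sigma_3Q_x\Psi+2i\lambda SS_x-4|u|^2S .
\end{gather*}
In particular, $|\bs_x|=2|u|$. Differentiating $U_t-V_x+[U,V]=0$ in $z$ shows that $S_t=\partial_x(i\Psi^{-1}V_z\Psi)$. Inserting \eqref{V}, we arrive at
\begin{equation}\label{spin}
\bs_t-\omega'(\lambda)\bs_x=-\partial_x\bJ,\qquad\bJ:=\tfrac{\omega''(\lambda)}4\,\bs\times\bs_x+\tfrac{\omega'''}{24}\bigl(\bs_{xx}+\tfrac32|\bs_x|^2\bs\bigr).
\end{equation}

Let $\chi\in C_c^\infty(\R)$ be nonnegative with integral one, and let $\chi_R:=R^{-1}\chi(\cdot/R)$ for some $R\geq1$. We compare $\bs$ with
\[
\br(t,x):=\bigl(\chi_R*\bs(0)\bigr)\bigl(x+\omega'(\lambda)t\bigr)\qtq{through}Y(t):=\|\bs(t)-\br(t)\|_{L^2}^2 .
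\]
This is finite because $\bs$ converges rapidly as $x\to\pm\infty$, to limits that do not depend on $t$. Since $\|\bs_x(0)\|_{L^1}=2\|u_0\|_{L^1}$, Young's inequality gives $|\br|\leq1$ and
\begin{equation}\label{r bds}
Y(0)\lesssim R,\qquad\|\br_x\|_{L^1}\lesssim1,\qquad\|\br_x\|_{L^\infty}+\|\br_{xx}\|_{L^2}+\|\br_{xxx}\|_{L^2}\lesssim R^{-1}.
\end{equation}

By \eqref{spin} and $|\bs|=1$, we have $\bs\cdot\partial_x\bJ=0$. Hence $Y'=-2\int\br_x\cdot\bJ\,dx$. Integrating by parts,
\begin{align*}
\int\br_x\cdot(\bs\times\bs_x)\,dx&=\int\br_x\cdot\bigl((\bs-\br)\times\bs_x\bigr)\,dx-\int(\bs-\br)\cdot(\br_{xx}\times\br)\,dx,\\
\int\br_x\cdot\bs_{xx}\,dx&=\int\br_{xxx}\cdot(\bs-\br)\,dx .
\end{align*}
Put $H:=1$ for \eqref{nls} and $H:=\jb\lambda$ for \eqref{mkdv}. Using \eqref{r bds} and the conservation of $\|\bs_x\|_{L^2}=2\|u\|_{L^2}$, we obtain $|Y'|\lesssim HR^{-1}(1+\sqrt Y)$. Therefore
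\begin{equation}\label{Y}
\sqrt{Y(t)}\lesssim\sqrt R+H|t|/R .
\end{equation}

To recover $\widehat u$, let $\mathsf N:=e^{2i\lambda x}\Psi^{-1}e_2e_1^{T}\Psi$. Then
\[
\tr(\mathsf NS_x)=2e^{2i\lambda x}u\qtq{and}\mathsf N_x=e^{2i\lambda x}\Psi^{-1}[e_2e_1^T,Q]\Psi .
\]
In particular, $\|\mathsf N\|=1$ and $\|\mathsf N_x\|\leq|u|$. Writing $\bs_x=\br_x+(\bs-\br)_x$ and integrating by parts in the second term gives
\[
|\widehat u(t,-2\lambda)|\lesssim\|\br_x\|_{L^1}+\|u\|_{L^2}\sqrt{Y(t)}.
\]
The theorem follows from \eqref{r bds} and \eqref{Y} upon choosing $R=(H\jb t)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)}]
Choose an integer $n\geq0$ with $2n\geq ps+\frac{p-2}3$. By Theorem~\ref{T:point},
\[
\|u(t)\|_{\FL^p_s}^p\lesssim\jb t^{\frac{p-2}3}\int_\R\jb\xi^{ps+\frac{p-2}3}|\widehat u(t,\xi)|^2\,d\xi\leq\jb t^{p\gamma(p)}\|u(t)\|_{H^n}^2 .
\]
The conservation laws bound the last factor uniformly in time, which proves \eqref{E:upper}.
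\end{proof}

\end{document}
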